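\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Minf}{\mathfrak{M}_{g,1^\infty_{\mathrm{NS}}}}
\newcommand{\Mk}{\mathfrak{M}_{g,1^k_{\mathrm{NS}}}}
\newcommand{\switt}{\mathfrak{switt}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The super Mumford line bundle and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Manin and Maxwell that $\lambda_{3/2}\otimes\lambda_{1/2}^{-5}$, and more generally $\lambda_{j/2}\otimes\lambda_{1/2}^{-c_j}$, has a flat holomorphic connection over the moduli space of super Riemann surfaces with a Neveu-Schwarz puncture and formal coordinates. The proof uses a Koszul complex, Hartogs' theorem, and Serre duality. By a separate short argument we obtain the refinement that the Neveu-Schwarz action induces such a connection. Neither argument uses the super Mumford isomorphism, the super Sato Grassmannian, or superconformal Noether normalization.
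\end{abstract}

\tableofcontents

\section{Introduction}

The integers
\[
c_j=-(-1)^j(2j-1),\qquad j\in\ZZ,
\]
play two roles in the theory of super Riemann surfaces. They are the normalized central charges of the Neveu-Schwarz superalgebra acting on $j/2$-differentials. They are also the exponents relating the line bundles $\lambda_{j/2}=\Ber R\pi_*\omega^{j}$ on supermoduli space. For ordinary curves, where $6j^2-6j+1$ takes their place, the two roles were linked in \cite{Kon,ADKP,BS}. In the super case, Manin \cite[Theorem 3.3]{Man} and Maxwell \cite[Theorem 5.13]{Max} used the Neveu-Schwarz action to prove that
\[
\mathcal{L}_j:=\lambda_{j/2}\otimes\lambda_{1/2}^{-c_j}
\]
has a flat holomorphic connection. Maxwell works over the moduli space of triples $\Minf$. Her proof constructs the super Sato Grassmannian and its Berezinian line bundle, and pulls back the action along the Krichever map. It then shows that the stabilizer is perfect by means of a superconformal Noether normalization in families.

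A flat connection also results from the super Mumford isomorphism of Voronov \cite{Vor} and Deligne, which trivializes $\mathcal{L}_j$; see also \cite{Dir,FKP,MVb}. There one chooses a meromorphic section of $\omega$ and proves that the Berezinian of a line bundle restricted to its divisor is independent of the line bundle. One then applies Serre duality, and must check that the outcome does not depend on the section. Compatibility with the Neveu-Schwarz action is a further step, which Maxwell and Voronov \cite{MVb} carry out with super tau functions and formal supergroups.

The aim of this paper is to shorten the proof. Let $b_j=(-1)^j[\lambda_{j/2}]$ in the Picard group. Three sections of a line bundle on a curve have a common zero only in codimension two, and this forces $b_j$ to be a polynomial in $j$ of degree at most two. Serre duality says that $b_{1-j}=-b_j$. A quadratic polynomial with this symmetry is a multiple of $2j-1$, up to $2$-torsion. So $\mathcal{L}_j^{2}$ is trivial, and $\mathcal{L}_j$ is flat. No section is chosen, and no Berezinian or cocycle is computed. The argument gives flatness for all $g$ and $j$, but it does not produce the super Mumford form itself.

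For ordinary varieties, polynomiality is the Knudsen--Mumford expansion \cite{KM}, which Ducrot \cite{Duc} refined to a cube structure. Taking the determinant of the Koszul complex of generic sections is Cayley's method for resultants \cite{GKZ}. The sign in Serre duality is used in \cite{Vor} as well. What we add is the observation that these ingredients suffice.

The proofs in \cite{Man,Max} also show that the connection can be taken to come from the Neveu-Schwarz action. So as not to lose this, we prove it too, by an independent argument. We do not compare the two connections. The outline here is that of \cite{Kon,ADKP,Max}: cancel the central charges, and then show that the stabilizer acts trivially. We describe the action by vector fields on the punctured family, as in \cite{BS,Man}, and use traces in the manner of Tate \cite{Tat}. The saving is that, by Nakayama's lemma, perfectness is needed only on a single spin curve, where it follows from two bracket formulas. A passage from perfectness at a point to perfectness nearby appears in \cite{MVa}, for a different purpose.

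Section \ref{prelim} fixes notation and lists the standard facts we use. Section \ref{koszul} contains the whole proof of the main result, Theorem \ref{flat}. Section \ref{ns} proves the Neveu-Schwarz refinement, Theorem \ref{nsflat}.

\section{Preliminaries on the supermoduli space of triples}\label{prelim}

\subsection{Background material on super Riemann surfaces}

A \emph{family of super Riemann surfaces} is a proper submersion $\pi\colon X\to S$ of complex supermanifolds, of relative dimension $1|1$ and with connected fibers of genus $g$, together with a distribution $\mathcal{D}\subset\mathcal{T}_{X/S}$. In suitable local coordinates, called \emph{superconformal}, $\mathcal{D}$ is generated by $D_\zeta=\partial_\zeta+\zeta\partial_z$. The line bundle $\omega=\Ber\Omega^1_{X/S}\cong\mathcal{D}^{-1}$ has rank $0|1$, and its generator $[dz|d\zeta]$ is dual to $D_\zeta$.

A \emph{family of triples} has in addition a section of $\pi$ and formal superconformal coordinates $z|\zeta$ vanishing along it. The equation $z=0$ defines a divisor $P$, which depends only on the section. Retaining only the $k$-jet of $z|\zeta$ gives the moduli stack $\Mk$, which is smooth and Deligne--Mumford for large $k$. By definition, $\Minf=\varprojlim_k\Mk$.

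The fiber over a point $s\in S$ amounts to a compact Riemann surface $C$, a point $x\in C$, and a line bundle $\Theta$ with $\Theta^2\cong\Omega^1_C$. Writing $\Pi$ for parity reversal, we have
\begin{equation}\label{fiber}
\omega^j(nP)|_{X_s}=\Pi^j\Theta^j(nx)\oplus\Pi^{j+1}\Theta^{j+1}(nx).
\end{equation}

Besides Riemann--Roch on $C$, we use three standard facts.
\begin{itemize}
\item \emph{Base change.} If a vector bundle $\mathcal{F}$ on $X$ has $H^1=0$ on every fiber, then its higher direct images vanish, and $\pi_*\mathcal{F}$ is a vector bundle whose formation commutes with base change. See \cite{Vai}, or \cite[Section 3]{BHP} in the algebraic setting.
\item \emph{The residue theorem.} In the expansion of a section of $\pi_*\omega(nP)$, the coefficient of $z^{-1}\zeta[dz|d\zeta]$, called its residue, is zero \cite[Appendix A]{BR}.
\item \emph{Hartogs' theorem.} A holomorphic section of a line bundle on a supermanifold extends uniquely across a closed analytic subset of codimension at least two in the reduced manifold. This is the classical theorem, applied to each coefficient in the odd coordinates.
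\end{itemize}

\subsection{The Berezinian line bundles}

Set
\begin{align*}
H_j&=\OO_S(\!(z)\!)[\zeta]\,[dz|d\zeta]^{j}, & V_{j,n}&=\pi_*\omega^j(nP),\\
H_j^+&=\OO_S[\![z]\!][\zeta]\,[dz|d\zeta]^{j}, & E_{j,n}&=z^{-n}H_j^+/z^nH_j^+.
\end{align*}
Call $n$ \emph{large for $j$} if $n>(|j|+2)|g-1|$. By \eqref{fiber}, the groups $H^1(\omega^j(nP))$ and $H^0(\omega^j(-nP))$ then vanish on every fiber. Hence Laurent expansion makes $V_{j,n}$ a subbundle of $E_{j,n}$, and the complex $V_{j,n}\to z^{-n}H_j^+/H_j^+$ represents $R\pi_*\omega^j$. The Berezinian of this complex is
\begin{equation}\label{intrinsic}
\lambda_{j/2}=\Ber V_{j,n}\otimes\Ber(z^{-n}H_j^+/H_j^+)^{-1}
=\Ber(H_j^+/z^nH_j^+)\otimes\Ber(E_{j,n}/V_{j,n})^{-1}.
\end{equation}
The parity of a line bundle on $S$ has no bearing on connections, and we ignore it. The monomials in $z$ and $\zeta$ trivialize every quotient $z^aH_j^+/z^bH_j^+$, so
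\begin{equation}\label{lambda}
\lambda_{j/2}\cong\Ber V_{j,n}\cong\Ber(E_{j,n}/V_{j,n})^{-1}.
\end{equation}

\section{A flat holomorphic connection via the Koszul complex}\label{koszul}

The isomorphisms \eqref{lambda} involve only a finite jet of $z|\zeta$. In this section we therefore take $S=\Mk$ with $k$ large, and compute in the abelian group $\varinjlim_k\Pic(\Mk)$. Put
\[
b_j:=(-1)^j[\lambda_{j/2}].
\]
Since $\Ber(\Pi V)\cong(\Ber V)^{-1}$, this is the class of $\Ber(\Pi^jV_{j,n})$ for every $n$ large for $j$.

\begin{lem}[Serre duality]\label{duality}
For all $j$, we have $b_{1-j}=-b_j$.
\end{lem}
\begin{proof}
Take $n$ large for $j$ and for $1-j$. The residue of the product is an even perfect pairing between $E_{j,n}$ and $E_{1-j,n}$, which have rank $2n|2n$. By the residue theorem, $V_{j,n}$ and $V_{1-j,n}$ are orthogonal. By \eqref{fiber} and Riemann--Roch, $V_{j,n}$ has rank $n+(j-1)(g-1)$ in parity $j$ and rank $n+j(g-1)$ in parity $j+1$. The ranks of the two subbundles therefore add up to $2n|2n$. Thus $V_{1-j,n}\cong(E_{j,n}/V_{j,n})^\vee$, and \eqref{lambda} gives $\lambda_{(1-j)/2}\cong\lambda_{j/2}$.
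\end{proof}

\begin{prop}[cf.\ \cite{KM,Duc}]\label{cube}
For all $j$, we have $b_j-3b_{j+1}+3b_{j+2}-b_{j+3}=0$.
\end{prop}
\begin{proof}
Let $M=\Pi\omega(mP)$ with $m=3g+4$. This is a line bundle of rank $1|0$. On each fiber it has no $H^1$, and its even part $\Theta(mx)$ has no base points. Take $n$ large for $j,\dots,j+3$, and put $\mathcal{F}_r=\Pi^j\omega^j(nP)\otimes M^r$ for $0\le r\le3$. Then $\Ber\pi_*\mathcal{F}_r$ has class $b_{j+r}$, so we must trivialize
\[
\Delta=\Ber\pi_*\mathcal{F}_0\otimes(\Ber\pi_*\mathcal{F}_1)^{-3}\otimes(\Ber\pi_*\mathcal{F}_2)^{3}\otimes(\Ber\pi_*\mathcal{F}_3)^{-1}.
\]

Let $T\to S$ be the total space of the vector bundle $(\pi_*M)^{\oplus3}$. On $X\times_ST$ there are three tautological even sections $a_1,a_2,a_3$ of $M$. A point of $T$ over $s$ is a triple of sections of $\Theta(mx)$, and vanishing at a given point of $C$ imposes three independent linear conditions on the triple. So the common zero locus of the $a_i$ has codimension three in $(X\times_ST)_{\mathrm{red}}$. The projection to $T_{\mathrm{red}}$ is proper with one-dimensional fibers. Hence the image $Z$ of this locus is closed analytic of codimension at least two.

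Over $T\setminus Z$, some $a_i$ generates $M$ near each point of the curve. The Koszul complex of $a_1,a_2,a_3$,
\[
0\to\mathcal{F}_0\to\mathcal{F}_1^{\oplus3}\to\mathcal{F}_2^{\oplus3}\to\mathcal{F}_3\to0,
\]
is therefore exact there. Its terms have no higher direct images, so its direct image is an exact sequence of vector bundles on $T\setminus Z$. The Berezinian of that sequence is a trivializing section $\tau$ of the pullback of $\Delta$. By Hartogs' theorem, $\tau$ and $\tau^{-1}$ extend across $Z$. Since extensions are unique, they glue over the charts of the stack and remain inverse to each other. Restricting $\tau$ to the zero section of $T$ trivializes $\Delta$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{Man}; \cite[Theorem 5.13]{Max}}]\label{flat}
For every $g\ge0$ and $j\in\ZZ$, the line bundle $\mathcal{L}_j=\lambda_{j/2}\otimes\lambda_{1/2}^{-c_j}$ on $\Minf$ admits a flat holomorphic connection.
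\end{thm}
\begin{proof}
By Proposition \ref{cube}, the second difference $d_j=b_{j+1}-2b_j+b_{j-1}$ is independent of $j$. By Lemma \ref{duality}, $d_1=-d_0$. Hence $2d_j=0$, and the classes $2b_j$ form an arithmetic progression. Since $b_0=-b_1$, we get $2b_j=2(2j-1)b_1$, that is, $2[\mathcal{L}_j]=0$.

Thus $\mathcal{L}_j^2$ has a trivializing section on some $\Mk$. Its local square roots are frames of $\mathcal{L}_j$ with transition functions $\pm1$. Declaring them horizontal defines a flat holomorphic connection, which we pull back to $\Minf$.
\end{proof}

For ordinary curves, Proposition \ref{cube} holds with $b_j=[\lambda_j]$, but duality reads $b_{1-j}=+b_j$. This is why the quadratic term of $6j^2-6j+1$ survives.

\section{A flat holomorphic connection via the Neveu-Schwarz action}\label{ns}

This section does not use Section \ref{koszul}. We fix a family of triples over a finite-dimensional supermanifold $S$, and work locally on $S$. Identities written for even vector fields or operators extend to odd ones in the usual way, by adjoining odd constants.

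\subsection{Superconformal vector fields and a perfect Lie superalgebra}

The super Witt algebra $\switt$ consists of the vector fields on the formal punctured superdisk that preserve $\mathcal{D}$. Its even and odd elements are
\[
L_a=a\partial_z+\tfrac12a'\zeta\partial_\zeta,\qquad G_f=f(\partial_\zeta-\zeta\partial_z),\qquad a,f\in\CC(\!(z)\!),
\]
and they satisfy
\begin{equation}\label{brackets}
[G_f,G_h]=-2L_{fh},\qquad [L_a,G_f]=G_{af'-a'f/2},\qquad [G_f,D_\zeta]=\zeta f'D_\zeta.
\end{equation}

\begin{defn}
Let $\mathcal{W}$ be the sheaf on $S$ of vector fields $e$ on $X$, with poles allowed along $P$, that preserve $\mathcal{D}$ and project to a vector field $\xi$ on $S$. Let $\mathcal{K}\subset\mathcal{W}$ be the subsheaf where $\xi=0$.
\end{defn}

In the coordinates $z|\zeta$ we write $e=\xi+v$, where $\xi$ differentiates Laurent coefficients and $v\in\switt\,\widehat\otimes\,\OO_S$. The relation $\xi+v\in\mathcal{W}$ says that, to first order, moving along $\xi$ keeps $X\setminus P$ fixed and reglues the formal superdisk by $v$. This is how $\switt$ acts on $\Minf$, so over $\Minf$ the sheaf $\mathcal{W}$ is the action Lie superalgebroid of \cite[Definition 3.10]{Max}, up to the sign convention.

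The map $\mathcal{W}\to\mathcal{T}_S$ is surjective. Indeed, on each superconformal chart, $\xi$ has a lift that annihilates the coordinates. The differences of these lifts form a \v{C}ech cocycle of relative superconformal vector fields. Reduction modulo $\mathcal{D}$ identifies such fields $\OO_S$-linearly with sections of $\mathcal{T}_{X/S}/\mathcal{D}\cong\omega^{-2}$. The cocycle becomes a coboundary once poles are allowed, because $R^1\pi_*\omega^{-2}(nP)=0$ for large $n$. The same identification gives $\mathcal{K}\cong\bigcup_nV_{-2,n}$.

The next lemma takes the place of \cite[Lemma 3.5, Proposition 3.6, and Appendix C]{Max}.

\begin{lem}\label{perfect}
An even $\OO_S$-linear map $\chi\colon\mathcal{K}\to\OO_S$ that vanishes on brackets is zero.
\end{lem}
\begin{proof}
Let $s\in S$, and let $\mathfrak{m}$ be the maximal ideal of $\OO_{S,s}$. By base change, $\mathfrak{k}=\mathcal{K}_s/\mathfrak{m}\mathcal{K}_s$ is the Lie superalgebra of superconformal vector fields on $X_s$ with poles only at $x$. Its even and odd parts $\mathfrak{k}_0$ and $\mathfrak{k}_1$ are the algebraic sections of $\Theta^{-2}$ and $\Theta^{-1}$ on the affine curve $C\setminus x$. Brackets are given locally by \eqref{brackets}.

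On an affine curve, products of sections of $\Theta^{-1}$ span the sections of $\Theta^{-2}$. Hence $[\mathfrak{k}_1,\mathfrak{k}_1]=\mathfrak{k}_0$. For a regular function $\varphi$ on $C\setminus x$, we have
\[
[L_a,G_{\varphi f}]-[L_{\varphi a},G_f]=\tfrac32\,G_{a\varphi'f}.
\]
As $a$, $\varphi$, and $f$ vary, the sections $a\varphi'f$ span a submodule of $\mathfrak{k}_1$ with no common zero. This submodule must be all of $\mathfrak{k}_1$. So $\mathfrak{k}$ is perfect.

It follows that $\mathcal{K}_s=[\mathcal{K}_s,\mathcal{K}_s]+\mathfrak{m}\mathcal{K}_s$. The ideal $J=\chi(\mathcal{K}_s)$ of the Noetherian local ring $\OO_{S,s}$ therefore satisfies $J=\mathfrak{m}J$. By Nakayama's lemma, $J=0$.
\end{proof}

\subsection{Representations of $\switt$ and the central charge}

Call an $\OO_S$-linear operator on $H_j$ \emph{bounded} if, for some $d$, it maps $z^mH_j^+$ into $z^{m-d}H_j^+$ for all $m$. Call it \emph{finite} if, for some $m$, it kills $z^mH_j^+$ and has image in $z^{-m}H_j^+$. The finite operators form a two-sided ideal in the bounded ones. In the monomial basis, a finite operator has finitely many nonzero diagonal entries, so it has a supertrace. For $F$ bounded and $A$ finite, only finitely many products $F_{ab}A_{ba}$ of matrix entries are nonzero. Hence
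\begin{equation}\label{cyclic}
\str[F,A]=0.
\end{equation}

Let $p$ be the projection onto $H_j^+$ that discards negative powers of $z$. For bounded $F$ and $G$, the operator
\[
R(F,G):=[pF,pG]-p[F,G]=-pF(1-p)G+(-1)^{|F||G|}pG(1-p)F
\]
is finite. Its supertrace $\eta(F,G)$ is the super Japanese cocycle. The cocycle identity follows from \eqref{cyclic}, since by the Jacobi identity $R([F_1,F_2],F_3)$ and $[pF_3,R(F_1,F_2)]$ have the same cyclic sum.

Let $\varrho_j(v)$ be the Lie derivative along $v$ on $H_j$, and put $\eta_j(v,w)=\eta(\varrho_j(v),\varrho_j(w))$. The Neveu-Schwarz superalgebra is the central extension of $\switt$ by $\eta_1$.

\begin{lem}[{cf.\ \cite[Proposition 4]{UY}}]\label{charge}
We have $\eta_j=c_j\eta_1$ on $\switt\,\widehat\otimes\,\OO_S$.
\end{lem}
\begin{proof}
Give $z$ weight $1$ and $\zeta$ weight $\frac12$. Then $\eta_j$ pairs only components of opposite weights, so it suffices to treat homogeneous elements of $\switt$. Put $u=[dz|d\zeta]^j$ and $Q_m=\varrho_j(G_{z^m})$. The last formula in \eqref{brackets} gives $\varrho_j(G_f)u=-j\zeta f'u$, so
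\[
Q_m(z^ku)=-(k+jm)z^{k+m-1}\zeta u,\qquad Q_m(z^k\zeta u)=z^{k+m}u.
\]
Thus $Q_m$ has weight $m-\frac12$ and pairs only with $Q_{1-m}$. By symmetry we may take $m\ge1$. Then $Q_m$ preserves $H_j^+$, and
\begin{align*}
\eta(Q_m,Q_{1-m})&=-\str\big(pQ_m(1-p)Q_{1-m}\big)\\
&=(-1)^j\bigg(\sum_{k=0}^{m-1}\big(k+j(1-m)\big)-\sum_{k=0}^{m-2}(k+1-m+jm)\bigg)=c_j\,m(m-1).
\end{align*}
Since $c_1=1$, the cocycle $\eta_j-c_j\eta_1$ vanishes whenever one argument is odd. Every even element is a bracket of two odd ones, so by the cocycle identity it vanishes identically.
\end{proof}

\subsection{Action on the Berezinian line bundles}

Fix $n$ large for $j$, and let $W=\bigcup_mV_{j,m}\subset H_j$. Then $W\cap z^{-n}H_j^+=V_{j,n}$. Also $W+z^{-n}H_j^+=H_j$, because $R^1\pi_*\omega^j(nP)=0$. Locally on $S$, the subbundle $V_{j,n}$ has a constant complement $\overline K$ in the trivial bundle $E_{j,n}$. Its preimage $K\subset z^{-n}H_j^+$ satisfies $H_j=W\oplus K$.

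Let $q$ be the projection onto $K$ along $W$. The operator $p-q$ is finite. By \eqref{lambda}, a constant basis of $\overline K\cong E_{j,n}/V_{j,n}$ determines a frame $\sigma_K$ of $\lambda_{j/2}$.

\begin{defn}
For $e=\xi+v\in\mathcal{W}$, put $F=\varrho_j(v)$. Let $\widehat e$ be the first order differential operator on $\lambda_{j/2}$ with symbol $\xi$ such that
\begin{equation}\label{action}
\widehat e\,\sigma_K=\theta_K(e)\,\sigma_K,\qquad \theta_K(e):=\str\big((p-q)F\big).
\end{equation}
\end{defn}

If $W$ is the graph of $A\colon D\to K$, where $D$ is a constant complement of $K$, then $\theta_K(e)$ equals $\str(F^{DK}A)$ plus a term independent of $A$. Here $F^{DK}\colon K\to D$ is the block of $F$. Up to the sign convention for the action, this is the formula used in \cite{Kon} and \cite[Proposition 4.15]{Max}.

\begin{prop}\label{nsaction}
The operator $\widehat e$ is independent of $K$ and is $\OO_S$-linear in $e$. Moreover,
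\[
[\widehat e_1,\widehat e_2]=\widehat{[e_1,e_2]}+c_j\,\eta_1(v_1,v_2).
\]
That is, the Neveu-Schwarz superalgebra acts on $\lambda_{j/2}$ with central charge $c_j$.
\end{prop}
\begin{proof}
Linearity is clear. The Lie derivative $\xi+F$ along $e$ preserves $W$, so $q(\xi+F)(1-q)=0$. Since $K$ is constant, $\xi q=q\xi q$. The derivative of $q$ along $\xi$ is therefore
\begin{equation}\label{dq}
\xi(q)=\xi q-q\xi=-q\xi(1-q)=qF(1-q).
\end{equation}

Let $K'$ be another complement, with projection $q'$. Then $qq'=q$ and $q'q=q'$. We have $\sigma_{K'}=\Ber(\phi)\,\sigma_K$, where $\phi\colon\overline K\to\overline{K'}$ is induced by $q'$ and its inverse by $q$. By \eqref{dq} and \eqref{cyclic},
\[
\xi\log\Ber\phi=\str\big(q\,\xi(q')\,q\big)=\str\big(qF(q-q')\big)=\str\big((q-q')F\big)=\theta_{K'}(e)-\theta_K(e).
\]
So the two frames define the same operator $\widehat e$.

The operator $F$ attached to $[e_1,e_2]$ is $\xi_1(F_2)-\xi_2(F_1)+[F_1,F_2]$. Using \eqref{dq} again, we find
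\begin{align*}
[\widehat e_1,\widehat e_2]-\widehat{[e_1,e_2]}
&=\xi_1\theta_K(e_2)-\xi_2\theta_K(e_1)-\theta_K([e_1,e_2])\\
&=\str\big(-qF_1(1-q)F_2+qF_2(1-q)F_1-(p-q)[F_1,F_2]\big)\\
&=\str\big([qF_1,qF_2]-p[F_1,F_2]\big).
\end{align*}
By \eqref{cyclic}, the difference
\[
[qF_1,qF_2]-[pF_1,pF_2]=[(q-p)F_1,qF_2]+[pF_1,(q-p)F_2]
\]
has supertrace zero. The expression above is therefore $\eta(F_1,F_2)$, and Lemma \ref{charge} finishes the proof.
\end{proof}

\subsection{A flat holomorphic connection}

We extend $\widehat e$ to $\mathcal{L}_j=\lambda_{j/2}\otimes\lambda_{1/2}^{-c_j}$ by the Leibniz rule.

\begin{thm}[cf.\ \cite{Man,Max}]\label{nsflat}
The Neveu-Schwarz action on $\mathcal{L}_j$ factors through a unique flat holomorphic connection $\nabla$ over $\Minf$. That is, in every family of triples, $\widehat e=\nabla_\xi$ for all $e=\xi+v\in\mathcal{W}$. The connection does not depend on the formal coordinates.
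\end{thm}
\begin{proof}
On $\mathcal{L}_j$ the central terms in Proposition \ref{nsaction} cancel, so $e\mapsto\widehat e$ preserves brackets. It sends $\mathcal{K}$ into $\OO_S$, where brackets vanish. By Lemma \ref{perfect}, it kills $\mathcal{K}$. It therefore descends to $\mathcal{W}/\mathcal{K}=\mathcal{T}_S$ and defines a flat connection over $S$, which is clearly unique.

This connection commutes with any base change $f\colon S'\to S$. Indeed, if $df(\xi')=\sum a_if^*\xi_i$ and $\xi_i+v_i\in\mathcal{W}$, then $\xi'+\sum a_if^*v_i$ is a lift of $\xi'$ to the pulled back family, and \eqref{action} is linear in $v$.

Now let $\tilde z|\tilde\zeta$ be another formal superconformal coordinate system at the same puncture. The condition $D_\zeta\tilde z=\tilde\zeta D_\zeta\tilde\zeta$ gives $\tilde z=a^2z$ and $\tilde\zeta=a\zeta$ up to terms of higher weight, where $a$ is a unit on $S$. Choose $\log a$ locally, and equip $X\times\CC\to S\times\CC$ with the coordinates
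\[
z_t=a^{2t-2}\,t^{-2}\,\tilde z(t^2z|t\zeta),\qquad \zeta_t=a^{t-1}\,t^{-1}\,\tilde\zeta(t^2z|t\zeta).
\]
They are superconformal and holomorphic in $t\in\CC$, and they join $z|\zeta$ at $t=0$ to $\tilde z|\tilde\zeta$ at $t=1$. The vector field $e=\partial_t$ on $X\times\CC$ is regular and tangent to $P\times\CC$. Its operator $F$ therefore preserves every $z_t^mH_j^+$, and
\[
\theta_K(e)=\str\big(F\mid H_j^+/z_t^nH_j^+\big)-\str\big(qF\mid\overline K\big).
\]
Comparing with \eqref{intrinsic}, we see that $\widehat e$ is the ordinary derivative in $t$ on a line bundle pulled back from $S$. Flatness now implies that the restriction of $\nabla$ to $S\times\{t\}$ is independent of $t$.

Local choices of formal coordinates thus give connections that glue over the finite-dimensional stack $\Mk$. The pullback to $\Minf$ is the required holomorphic connection.
\end{proof}

\end{document}
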